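# The general Higgs sector in a gauge-invariant form

Claude

*Autonomous unpublished manuscript*

**Abstract.** The masses and couplings of the Two-Higgs Doublet Model are known in terms of gauge-invariant bilinears. We extend this result to every compact gauge group, scalar representation, smooth potential and pattern of symmetry breaking. Apart from the potential, the scalar sector requires only the Laplacians of the basic invariants and the scalar products of their gradients. From these we obtain the field-dependent mass spectrum, the masses and degeneracies at any vacuum, and all scalar vertices. In particular, the gradient of the potential with respect to the invariants is an element of a Jordan algebra, and its eigenvalues are the squared masses of the charged scalars. With an enlarged set of invariants, the same formulae cover the gauge and Yukawa sectors.

## 1 Introduction

Most extensions of the Standard Model contain additional scalars. A second doublet is the simplest option, but models of neutrino masses and dark matter often use triplets, and unified theories need larger groups and representations. As the scalar sector grows, so does the gauge redundancy of a description by component fields.

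In the Two-Higgs Doublet Model (THDM) this redundancy is removed from the potential by four bilinears [1, 2]. Sartore, Maniatis, Schienbein and Herrmann [3] carried the formalism over to the masses and to the scalar, gauge and Yukawa couplings. One of their results is the relation $m_{H^\pm}^2=4uK_0$ between the charged mass and a Lagrange multiplier, which holds for any THDM potential. One-loop corrections have since been included [4, 5, 6], again for two doublets. Traces of powers of the THDM mass matrix at an extremum were found earlier in [7]. For $n$ doublets, the tree-level mass matrices are known in the bilinear formalism [8, 9].

For a general compact group, Abud and Sartori [10] showed how the scalar products of the gradients of the basic invariants describe the orbit space and the stationary points; see also [11]. These gradients span only the directions that are neutral under the unbroken group, because charged fields do not enter the invariants at linear order. Ref. [3] overcomes this by constructing four constant $8\times8$ matrices explicitly, a step that is specific to the THDM.

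Here we give a model-independent solution. The invariants may have any degree and satisfy any relations, and the unbroken group may be non-abelian or disconnected. We derive:

- the characteristic polynomial of the scalar mass matrix at arbitrary field values, eq. (3.4);
- the neutral and charged masses at any vacuum, with their degeneracies, eqs. (3.7)–(3.9);
- all scalar vertices, with any number of legs, eqs. (4.1) and (4.4).

The last two results extend to gauge bosons and fermions. To our knowledge, such formulae were not previously available for general scalar sectors.

Several tools are borrowed. Mendes and Radeschi used the Jordan algebra formed by quadratic invariants [12], and products built from iterated Laplacians [13]; the latter are related to the Bakry–Émery calculus [14]. We localise these constructions at an arbitrary vacuum orbit. Section 3.1 rests on the classical Riccati equation for the Hessian of a solution of the Hamilton–Jacobi equation. The linearisation of a vector field on orbit space, which is related to the matrix $J_u$ below, was studied by Koenig [15].

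The paper is organised as follows. Section 2 fixes the notation. Section 3 treats the scalar masses, and sections 4–6 the scalar, gauge and Yukawa interactions. We conclude in section 7. Appendix A proves the structure of the mass matrix at a vacuum, and appendix B lists the results for $n$ doublets.

## 2 Review of the orbit-space formalism

We collect all scalars in a real vector $\phi\in\mathbb R^N$ with canonical kinetic term. The compact gauge group $G$ acts orthogonally on $\phi$. Its polynomial invariants are generated by finitely many *basic invariants* $K^\mu(\phi)$, $\mu=1,\dots,q$. By Schwarz's theorem [16], every smooth invariant function of $\phi$ is a smooth function of the $K^\mu$. We therefore write the potential as $V(K)$.

With $\partial_i=\partial/\partial\phi^i$ and $\partial_\mu=\partial/\partial K^\mu$, we follow the notation of [3] and set
$$
\Gamma^\mu_i=\partial_iK^\mu,\qquad \Delta^\mu_{ij}=\partial_i\partial_jK^\mu,\qquad u_\mu=\partial_\mu V,\qquad \mathcal M_{\mu\nu}=\partial_\mu\partial_\nu V. \tag{2.1}
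$$
Here $\Gamma$ is an $N\times q$ matrix, and the $\Delta^\mu$ now depend on the fields. The quantities
$$
P^{\mu\nu}(K)=\Gamma^\mu\cdot\Gamma^\nu,\qquad L^\mu(K)=\operatorname{tr}\Delta^\mu \tag{2.2}
$$
are invariant, and hence polynomials in $K$. If the $K^\mu$ satisfy relations, we fix any representatives of $V$, $L$ and $P=P^{\mathrm T}$. For invariant functions the chain rule gives
$$
\nabla F\cdot\nabla F'=P^{\mu\nu}\partial_\mu F\,\partial_\nu F',\qquad \nabla^2F=P^{\mu\nu}\partial_\mu\partial_\nu F+L^\mu\partial_\mu F, \tag{2.3}
$$
where $\nabla$ is the gradient in field space.

For $w\in\mathbb R^q$ we abbreviate
$$
T^{\mu\nu}_\lambda=\partial_\lambda P^{\mu\nu},\qquad (J_w)^\mu{}_\lambda=w_\nu T^{\mu\nu}_\lambda,\qquad D_w=w_\mu\Delta^\mu. \tag{2.4}
$$
Differentiating the first equation in (2.2) once and twice with respect to $\phi$ gives
$$
\Delta^\mu\Gamma^\nu+\Delta^\nu\Gamma^\mu=T^{\mu\nu}_\lambda\Gamma^\lambda, \tag{2.5}
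$$
$$
\{\Delta^\mu,\Delta^\nu\}+(\Gamma^\mu\!\cdot\nabla)\Delta^\nu+(\Gamma^\nu\!\cdot\nabla)\Delta^\mu=T^{\mu\nu}_\lambda\Delta^\lambda+(\partial_\rho\partial_\sigma P^{\mu\nu})\,\Gamma^\rho\Gamma^{\sigma\mathrm T}. \tag{2.6}
$$

Since $P=\Gamma^{\mathrm T}\Gamma$, the matrices $P$ and $\Gamma$ have the same kernel. The stationarity condition $\nabla V=\Gamma u=0$ is thus equivalent to [10]
$$
P^{\mu\nu}u_\nu=0. \tag{2.7}
$$
We call any stationary point $\bar\phi$ a vacuum, write $\bar K=K(\bar\phi)$ and $\delta K=K-\bar K$, and denote the unbroken group by $H$. Field space splits orthogonally as
$$
\mathbb R^N=\mathcal G\oplus\mathcal N,\qquad \mathcal N=\mathcal S\oplus\mathcal C. \tag{2.8}
$$
The Goldstone space $\mathcal G$ is tangent to the orbit of $\bar\phi$. The space $\mathcal S$ consists of the vectors in $\mathcal N$ fixed by $H$, which we call *neutral*. The states in $\mathcal C$ are called *charged*.

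## 3 Gauge-invariant scalar mass matrices

The field-dependent mass matrix $\partial_i\partial_jV$ is
$$
M^2=D_u+\Gamma\mathcal M\Gamma^{\mathrm T}. \tag{3.1}
$$
Our aim is to find its spectrum from $P$, $L$ and $V$, without using $\Gamma$ or $\Delta^\mu$.

### 3.1 Field-dependent masses

Treat $K$, $u$ and the symmetric matrix $\mathcal M$ as independent variables. On polynomials in these variables, define a derivation $\mathcal D$ by
$$
\mathcal DK=Pu,\qquad \mathcal Du=-\tfrac12J_u^{\mathrm T}u,\qquad \mathcal D\mathcal M=-\mathcal MP\mathcal M-\mathcal MJ_u-J_u^{\mathrm T}\mathcal M-R, \tag{3.2}
$$
where $R_{\rho\sigma}=\frac12u_\mu u_\nu\,\partial_\rho\partial_\sigma P^{\mu\nu}$. The trace of (3.1) is
$$
\tau=u_\mu L^\mu+\operatorname{tr}(P\mathcal M). \tag{3.3}
$$
We claim that, at every point of field space,
$$
\boxed{\;\det(z-M^2)=\sum_{k=0}^N\frac{(-1)^k}{k!}\,z^{N-k}\,(\mathcal D+\tau)^k\,1\;} \tag{3.4}
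$$
where $u$ and $\mathcal M$ are replaced by the derivatives of $V$ at the end.

To prove this, we lift $\mathcal D$ to polynomials in $(\phi,u,\mathcal M)$ by setting $\mathcal D\phi=\Gamma u$. The lift is compatible with (3.2), because $\mathcal DK(\phi)=\Gamma^{\mathrm T}\Gamma u=Pu$. Contracting (2.5) with $u_\nu$ gives
$$
\mathcal D\Gamma=\Gamma J_u^{\mathrm T}-D_u\Gamma.
$$
Contracting (2.6) with $\frac12u_\mu u_\nu$ gives
$$
\mathcal DD_u=(\mathcal Du_\lambda)\Delta^\lambda+u_\mu(\Gamma u\cdot\nabla)\Delta^\mu=-D_u^2+\Gamma R\Gamma^{\mathrm T}.
$$
The first of these relations and (3.2) imply
$$
\mathcal D(\Gamma\mathcal M\Gamma^{\mathrm T})=-\{D_u,\Gamma\mathcal M\Gamma^{\mathrm T}\}-\Gamma\mathcal MP\mathcal M\Gamma^{\mathrm T}-\Gamma R\Gamma^{\mathrm T}.
$$
Adding the last two equations, we obtain
$$
\mathcal DM^2=-(M^2)^2. \tag{3.5}
$$
Now let $d(s)=\det(1+sM^2)$. For small $s$,
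$$
\partial_sd=d\,\operatorname{tr}\frac{M^2}{1+sM^2},\qquad \mathcal Dd=-d\,\operatorname{tr}\frac{s(M^2)^2}{1+sM^2}.
$$
Hence $\partial_sd=(\mathcal D+\tau)d$ with $d(0)=1$. Comparing powers of $s$ proves (3.4).

Eq. (3.5) also gives $\operatorname{tr}(M^2)^{k+1}=(-\mathcal D)^k\tau/k!$. No matrix has been inverted in (3.4), so it remains valid where the rank of $P$ drops. Its roots are the masses that enter the scalar part of the one-loop effective potential in Landau gauge.

### 3.2 Masses at a vacuum

At a vacuum we can separate the three sectors in (2.8). All quantities are now evaluated at $\bar K$. Let $r=\operatorname{rank}P$, factorise $P=\gamma^{\mathrm T}\gamma$ with an $r\times q$ matrix $\gamma$, and choose a right inverse, $\gamma\gamma^+=1_r$.

The charged sector is encoded in the kernel $\mathcal Z=\ker P$, which contains $u$ by (2.7). For $w,w'\in\mathcal Z$ we define a product and a linear form,
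$$
(w\circ w')_\lambda=\tfrac12T^{\mu\nu}_\lambda w_\mu w'_\nu,\qquad t(w)=w_\mu L^\mu-\operatorname{tr}J_w+\operatorname{tr}\big(J_w^{\mathrm T}|_{\mathcal Z}\big). \tag{3.6}
$$
Note that $J_w^{\mathrm T}w'=2\,w\circ w'$. Contracting (2.5) with $w_\mu w'_\nu$ shows that this vector lies in $\mathcal Z$, so the last trace is well defined.

The following two statements are proved in appendix A.

**Neutral sector.** The matrix $M^2$ vanishes on $\mathcal G$ and preserves $\mathcal S$ and $\mathcal C$. The space $\mathcal S$ has dimension $r$, and in an orthonormal basis
$$
\boxed{\;M^2_{\rm neutral}=\gamma\mathcal M\gamma^{\mathrm T}+S_u,\qquad S_w=\gamma J_w^{\mathrm T}\gamma^+.\;} \tag{3.7}
$$

**Charged sector.** The map $w\mapsto C_w=D_w|_{\mathcal C}$ takes $\mathcal Z$ *onto* the space of symmetric operators on $\mathcal C$ that commute with $H$, and
$$
\boxed{\;C_{w\circ w'}=\tfrac12\{C_w,C_{w'}\},\qquad \operatorname{tr}C_w=t(w),\qquad M^2_{\rm charged}=C_u.\;} \tag{3.8}
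$$

It follows that the form $t(w\circ w')=\operatorname{tr}(C_wC_{w'})$ is positive semi-definite, and that its null space $\mathcal Z_0$ is the kernel of $w\mapsto C_w$. The quotient $\mathcal J=\mathcal Z/\mathcal Z_0$ is therefore isomorphic to the Jordan algebra of all charged mass matrices allowed by $H$. We have built it from $P$ and $L$, without having to identify $H$.

The unit of $\mathcal J$ is represented by any $e\in\mathcal Z$ that solves the linear equations $t(e\circ w)=t(w)$ for all $w\in\mathcal Z$. By (3.8), the vector $(\frac12J_u^{\mathrm T})^ke$ is mapped to $C_u^k$. Summing the geometric series for large $z$, we find the identity of rational functions
$$
\boxed{\;\sum_\alpha\frac{d_\alpha}{z-m_\alpha^2}=t\Big(\big(z-\tfrac12J_u^{\mathrm T}\big)^{-1}e\Big).\;} \tag{3.9}
$$
The poles are exactly the charged squared masses. The residue $d_\alpha$ is the number of real charged fields with squared mass $m_\alpha^2$. Only *first* derivatives of $V$ enter.

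The algebra also describes the multiplets. An idempotent, $e_\alpha\circ e_\alpha=e_\alpha$ in $\mathcal J$, corresponds to the orthogonal projector onto an $H$-invariant subspace of dimension $t(e_\alpha)$. Minimal idempotents correspond to irreducible real multiplets. In particular, there are at most $q-r$ charged multiplets. If $\mathcal Z$ is one-dimensional and $t\neq0$, there is exactly one, and $u=m^2e$.

**Non-canonical kinetic terms.** Eqs. (3.7)–(3.9) also hold for a kinetic term with any smooth, positive, $G$-invariant metric $g_{ij}(\phi)$. One takes $P^{\mu\nu}=g^{ij}\Gamma^\mu_i\Gamma^\nu_j$ and defines $L^\mu$ by the Laplace–Beltrami operator. In Riemann normal coordinates at $\bar\phi$, eq. (2.5) is then unchanged at that point. Eq. (2.6) acquires the term $(\partial_i\partial_jg^{kl})\Gamma^\mu_k\Gamma^\nu_l$, which vanishes on contraction with $w\in\mathcal Z$. The slice theorem also holds for such a metric, so the proof in appendix A applies in these coordinates.

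**Effective potentials.** As in [3], $V$ may be a loop-corrected potential wherever that is smooth. The formulae then give its curvatures rather than pole masses. They do not remove its dependence on the gauge-fixing parameter or its Goldstone infrared singularities.

### 3.3 Examples

**Two doublets.** Here $K^\mu=(K_0,\boldsymbol K)$ and
$$
P=2\begin{pmatrix}K_0&\boldsymbol K^{\mathrm T}\\ \boldsymbol K&K_01_3\end{pmatrix},\qquad L=(8,\boldsymbol 0).
$$
At a charge-conserving vacuum $\boldsymbol k=\boldsymbol K/K_0$ is a unit vector, and $\mathcal Z$ is spanned by $w=(1,-\boldsymbol k)$. Eq. (3.6) gives $w\circ w=2w$ and $t(w)=8-8+4=4$. Thus $e=w/2$ and $t(e)=2$, which is one complex charged field.

Writing $\hat u$ for the Lagrange multiplier of [3], we have $u=2\hat uK_0w=4\hat uK_0e$. With $\gamma=\sqrt{2K_0}\,(\boldsymbol k,1_3)$ we recover the results of that paper,
$$
m^2_{H^\pm}=4\hat uK_0,\qquad M^2_{\rm neutral}=\gamma\mathcal M\gamma^{\mathrm T}+4\hat uK_0(1_3-\boldsymbol k\boldsymbol k^{\mathrm T}).
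$$

**A doublet and a real triplet.** One of the basic invariants is now cubic:
$$
K_1=\varphi^\dagger\varphi,\qquad K_2=\tfrac12\Sigma^a\Sigma^a,\qquad K_3=\Sigma^a\varphi^\dagger\sigma^a\varphi.
$$
We find
$$
P=\begin{pmatrix}2K_1&0&2K_3\\0&2K_2&K_3\\2K_3&K_3&K_1^2+4K_1K_2\end{pmatrix},\qquad L=(4,3,0).
$$
A charge-conserving vacuum with $v,x\ne0$ has $\bar K=\frac12(v^2,x^2,-xv^2)$. The kernel is spanned by $w=(x,v^2/2x,1)$, with $w\circ w=(2w_1+w_2)w$ and $t(w)=2(2w_1+w_2)$. Hence $t(e)=2$, and for any potential
$$
m^2_{H^\pm}=\frac{v^2+4x^2}{2x}\,\frac{\partial V}{\partial K_3}. \tag{3.10}
$$
The renormalisable potential contains $K_3$ only in a term $\frac12a_1K_3$. Eq. (3.10) then gives the known tree-level mass $a_1x(1+v^2/4x^2)$ [17].

**An adjoint of $SU(3)$.** Let $\Phi$ be hermitian and traceless, with $|\phi|^2=\operatorname{tr}\Phi^2$. For $K_1=\frac12\operatorname{tr}\Phi^2$ and $K_2=\frac13\operatorname{tr}\Phi^3$,
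$$
P=\begin{pmatrix}2K_1&3K_2\\3K_2&\frac23K_1^2\end{pmatrix},\qquad L=(8,0). \tag{3.11}
$$
At $\bar K=(3x^2,-2x^3)$ with $x\neq0$, the kernel is spanned by $w=(x,1)$. We get $w\circ w=3xw$ and $t(w)=8x-5x+6x=9x$. There is one charged multiplet, with $t(e)=3$ and $m^2=3x\,\partial V/\partial K_2$. It is the triplet of the unbroken $SU(2)$.

## 4 Scalar interactions

In unitary gauge $\phi=\bar\phi+\eta$, with $\eta=(h,c)\in\mathcal S\oplus\mathcal C$. For an invariant function $F$, let $F_{[k]}(\eta)$ be the term of degree $k$ in the Taylor series of $F(\bar\phi+\eta)$. It is an $H$-invariant polynomial, and $V_{[k]}$ contains all $k$-point scalar vertices.

The components of a charged multiplet depend on a choice of gauge frame. The gauge-invariant couplings are the coefficients of $V_{[k]}$ in a basis of $H$-invariant operators. We construct both the basis and the coefficients from $P$, $L$ and $V$.

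### 4.1 Vertices with any number of legs

Let $I_k$ be the space of polynomials $O(K)$ with $O_{[j]}=0$ for all $j<k$. Using the Laplacian (2.3), define
$$
\langle F,O\rangle_k=\frac1{2^kk!}\sum_{j=0}^k(-1)^j\binom kj\,(\nabla^2)^{k-j}\Big(F\,(\nabla^2)^jO\Big)\Big|_{K=\bar K}. \tag{4.1}
$$
For $O\in I_k$ and any smooth invariant $F$, we claim that
$$
\langle F,O\rangle_k=\frac1{k!}\,\partial_{i_1}\!\cdots\partial_{i_k}F_{[k]}\;\partial_{i_1}\!\cdots\partial_{i_k}O_{[k]}, \tag{4.2}
$$
with indices summed over $\mathcal N$.

To see this, let $\nabla_1$ act on $F$ and $\nabla_2$ on $O$. The sum in (4.1) is the operator
$$
\big[(\nabla_1+\nabla_2)^2-\nabla_2^2\big]^k=\big[\nabla_1^2+2\nabla_1\cdot\nabla_2\big]^k.
$$
By property (b) of appendix A, all derivatives of $O$ of order below $k$ vanish at $\bar\phi$, and those of order $k$ have no Goldstone components. Only $(2\nabla_1\cdot\nabla_2)^k$ contributes, which proves (4.2).

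The spaces $I_k$ can now be found without reference to $\eta$. We start from $I_0$, the space of all polynomials. By (4.2), the form $\langle\cdot,\cdot\rangle_k$ is positive semi-definite on $I_k$, and its null space is $I_{k+1}$. Monomials in $\delta K$ of degree above $k$ lie in $I_{k+1}$ and can be dropped, so each step is finite-dimensional linear algebra. By property (a) of appendix A, the map $O\mapsto O_{[k]}$ identifies $I_k/I_{k+1}$ with the space of *all* $H$-invariant polynomials on $\mathcal N$ that are homogeneous of degree $k$.

It remains to assign the legs to mass eigenstates. For a symmetric $r\times r$ matrix $A$ and $w\in\mathcal Z$, set
$$
\mathcal H=\gamma^{+\mathrm T}\delta K,\qquad Q_{A,w}=w_\mu\delta K^\mu+\tfrac12\mathcal H^{\mathrm T}(A-S_w)\mathcal H. \tag{4.3}
$$
In the basis of (3.7) we have $\mathcal H^a_{[1]}=h^a$. The function $w_\mu\delta K^\mu$ has zero gradient at $\bar\phi$, and its Hessian on $\mathcal N$ is $S_w\oplus C_w$. Hence $Q_{A,w}\in I_2$ and
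$$
(Q_{A,w})_{[2]}=\tfrac12h^{\mathrm T}Ah+\tfrac12c^{\mathrm T}C_wc.
$$
Let $\alpha$ label the neutral eigenstates and the charged mass eigenspaces. For a neutral eigenstate, put $Q_\alpha=Q_{A,0}$, with $A$ the projector onto the corresponding eigenvector of (3.7). For a charged eigenspace, put $Q_\alpha=Q_{0,e_\alpha}$, where
$$
e_\alpha=\prod_{\beta\neq\alpha}\frac{\frac12J_u^{\mathrm T}-m_\beta^2}{m_\alpha^2-m_\beta^2}\;e
$$
and $\beta$ runs over the distinct poles of (3.9). In both cases $(Q_\alpha)_{[2]}=\frac12|\eta_\alpha|^2$.

By (2.3) and property (b), the operator $\hat n_\alpha=P^{\mu\nu}(\partial_\mu Q_\alpha)\partial_\nu$ acts on $I_k/I_{k+1}$ as $\eta_\alpha\cdot\partial/\partial\eta_\alpha$. It counts the legs of type $\alpha$. These operators commute and are symmetric with respect to (4.2), so there is an orthonormal basis $O_s$ of common eigenvectors. Expanding in this basis gives
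$$
\boxed{\;V_{[k]}=\sum_s\lambda_s\,(O_s)_{[k]},\qquad \lambda_s=\langle V,O_s\rangle_k.\;} \tag{4.4}
$$
The $\lambda_s$ form a complete, non-redundant set of $k$-point couplings in the mass basis. The same expansion holds with any smooth invariant $F$ in place of $V$.

### 4.2 Trilinear and quartic interactions

For the vertex types that occur in the THDM, the operators are products of those in (4.3). Write $V_{[k]}=\lambda_{i_1\dots i_k}\eta^{i_1}\cdots\eta^{i_k}/k!$, and let $a,b,c,d$ be neutral and $i,j,k,l$ charged indices. With $Q_w=Q_{0,w}$, eq. (4.2) gives
$$
\begin{aligned}
\lambda_{abc}&=\langle V,\mathcal H^a\mathcal H^b\mathcal H^c\rangle_3, &
\lambda_{aij}(C_w)_{ij}&=2\langle V,\mathcal H^aQ_w\rangle_3,\\
\lambda_{abcd}&=\langle V,\mathcal H^a\mathcal H^b\mathcal H^c\mathcal H^d\rangle_4, &
\lambda_{abij}(C_w)_{ij}&=2\langle V,\mathcal H^a\mathcal H^bQ_w\rangle_4,\\
&&\lambda_{ijkl}(C_w)_{ij}(C_{w'})_{kl}&=4\langle V,Q_wQ_{w'}\rangle_4.
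\end{aligned} \tag{4.5}
$$

Eq. (4.4) also covers vertices with no THDM counterpart, such as those among three charged fields. As a check, take (3.11) at $\bar K=0$, where the whole octet is charged and $K_2\in I_3$. From (2.3),
$$
\nabla^2K_2=0,\qquad \nabla^2K_2^2=\tfrac43K_1^2,\qquad \nabla^2K_1^2=20K_1,\qquad \nabla^2K_1=8.
$$
Thus $\langle K_2,K_2\rangle_3=\frac1{48}\cdot\frac43\cdot20\cdot8=\frac{40}9$. In components $\partial_i\partial_j\partial_kK_2=\sqrt2\,d_{ijk}$, so (4.2) reproduces the familiar value $d_{ijk}d_{ijk}=40/3$.

## 5 Gauge sector

The gauge-boson masses cannot follow from the scalar invariants alone. For example, $SU(2)$ and $SU(2)\times U(1)$ acting on one doublet have the same $P$ and $L$. We supply the missing information by enlarging the representation.

### 5.1 Gauge-boson masses

Suppressing Lorentz indices, write the covariant derivative as $\partial\phi+\theta(A)\phi$. The real antisymmetric matrix $\theta(A)$ is linear in the canonically normalised gauge fields and includes the gauge couplings. Introduce an auxiliary variable $a$ in the adjoint representation $\mathfrak g$, and the invariant polynomial
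$$
F_V(\phi,a)=\tfrac12|\theta(a)\phi|^2. \tag{5.1}
$$
We now take $K$, $P$ and $L$ to be those of $\mathbb R^N\oplus\mathfrak g$.

The point $(\bar\phi,0)$ has stabiliser $H$ and normal space $\mathcal N\oplus\mathfrak g$. It is a stationary point of $F_V$, with Hessian $0\oplus M_G^2$, where $M_G^2$ is the gauge-boson mass matrix. Eqs. (3.7)–(3.9), applied to $F_V$, therefore give all gauge-boson masses and degeneracies, together with $\dim\mathcal N$ additional zeros. The same equations, applied to $\frac12|a|^2$, give the projector onto $\mathfrak g$. It separates these zeros from the massless gauge bosons.

For example, let $G=SO(3)$ act on a triplet. With $K=(\frac12\phi^2,\ \phi\cdot a,\ \frac12a^2)$,
$$
F_V=\tfrac12g^2(4K_1K_3-K_2^2),\qquad P=\begin{pmatrix}2K_1&K_2&0\\K_2&2K_1+2K_3&K_2\\0&K_2&2K_3\end{pmatrix},\qquad L=(3,0,3).
$$
At $\bar K=(v^2/2,0,0)$ we find $e=(0,0,1)$, $t(e)=2$ and $u=g^2v^2e$. There are two charged vectors of squared mass $g^2v^2$. The two terms in (3.7) cancel, so the neutral vector is massless.

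### 5.2 Vector-scalar interactions

The vertices with two vectors and one or two scalars are $(F_V)_{[3]}$ and $(F_V)_{[4]}$, with $a$ replaced by the gauge field. Their couplings are $\langle F_V,O_s\rangle_3$ and $\langle F_V,O_s\rangle_4$, by (4.4).

For the derivative vertex we add a second copy $\phi'$ of the scalar representation, which stands for $\partial\phi$, and use
$$
F_D(\phi,a,\phi')=\phi'\cdot\theta(a)\phi. \tag{5.2}
$$
The mass eigenstates in the two copies must be matched. At $(\bar\phi,0,0)$ we have $(\phi\cdot\phi')_{[2]}=\eta\cdot\phi'$, and (4.4) expresses this quadratic form through invariants. Its Hessian $X$ exchanges the two copies of $\mathcal N$. If $\Pi_\alpha$ projects onto the scalars of type $\alpha$ in the first copy, the projector in the second copy is
$$
X\Pi_\alpha X=2X\circ(X\circ\Pi_\alpha)-(X\circ X)\circ\Pi_\alpha. \tag{5.3}
$$
Here $\circ$ is half the anticommutator, computed by matrix multiplication on the neutral block and by (3.6) on the charged block. The vector-scalar-scalar couplings are then $\langle F_D,O_s\rangle_3$, where $O_s$ has one leg in $\mathfrak g$ and one in each copy of $\mathcal N$.

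## 6 Yukawa sector

For $f$ left-handed Weyl fermions, the mass and Yukawa terms read
$$
-\mathcal L_Y=\tfrac12Y_{IJ}(\phi)\psi^I\psi^J+\text{h.c.},
$$
with $Y$ complex symmetric. Since $Y$ is symmetric, it is equally well encoded by a *commuting* variable $\chi\in\mathbb C^f$ in the fermion representation:
$$
F_Y(\phi,\chi)=\tfrac12\operatorname{Re}\big[Y_{IJ}(\phi)\chi^I\chi^J\big]. \tag{6.1}
$$
This is an invariant function on $\mathbb R^N\oplus\mathbb C^f$, where $G$ preserves the real scalar product $\operatorname{Re}\chi^\dagger\chi'$. It is stationary at $(\bar\phi,0)$. With $\chi=x+iy$,
$$
F_Y=\tfrac12\operatorname{Re}Y_{IJ}\,(x^Ix^J-y^Iy^J)-\operatorname{Im}Y_{IJ}\,x^Iy^J. \tag{6.2}
$$

A unitary change of basis brings $Y(\bar\phi)$ to the form $\operatorname{diag}(m_I)$ with $m_I\ge0$. The Hessian of $F_Y$ thus vanishes on $\mathbb R^N$ and has eigenvalues $\pm m_I$ on $\mathbb C^f$. Eqs. (3.7)–(3.9), applied to $F_Y$, give all fermion masses and degeneracies. Massless fermions are isolated by the projector obtained from $\frac12|\chi|^2$.

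The Yukawa couplings are $\langle F_Y,O_s\rangle_3$. For massive fermions, (6.2) shows that two legs in positive eigenspaces give the scalar couplings, while one positive and one negative leg give the pseudoscalar couplings. If $Y$ is nonlinear in $\phi$, the higher vertices follow from (4.4) with $k>3$.

## 7 Conclusions

The gauge-invariant description of masses and couplings found for the THDM in [3] extends to every scalar sector with a compact gauge group. The polynomials $P^{\mu\nu}$ and $L^\mu$ are computed once for a given field content. For any potential they then determine the field-dependent scalar spectrum, the multiplets at each vacuum, and all scalar couplings. Gauge bosons and fermions are included by adding auxiliary variables to the representation.

The relation between the charged THDM mass and a Lagrange multiplier is the one-dimensional case of a general fact. The kernel of $P$, divided by a null space, is a Jordan algebra, and in this algebra $\partial V/\partial K^\mu$ *is* the charged mass matrix.

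The method takes a generating set of invariants as input. Finding one can be laborious for large representations, especially the enlarged ones of sections 5 and 6. The relations among the generators need not be solved.

## A Structure of the scalar mass matrix

### A.1 Invariants near the vacuum

The slice theorem [18] states that, for a small ball $\mathcal N_\epsilon\subset\mathcal N$, the map $[g,\eta]\mapsto g(\bar\phi+\eta)$ is a diffeomorphism from $G\times_H\mathcal N_\epsilon$ onto a neighbourhood of the vacuum orbit. We need two properties of invariants in this neighbourhood.

**(a)** *For every $H$-invariant polynomial $p$ on $\mathcal N$ and every $k$, there is a polynomial $F$ of degree at most $k$ in $\delta K$ such that $F(\bar\phi+\eta)=p(\eta)+O(|\eta|^{k+1})$.*

Multiply $p$ by a smooth radial cutoff that equals one near $\eta=0$ and is supported in $\mathcal N_\epsilon$. By the slice theorem, the product extends to a smooth $G$-invariant function on $\mathbb R^N$. By [16], this is a smooth function of $K$. Its Taylor polynomial of degree $k$ at $\bar K$ has the required property, because $\delta K=O(|\eta|)$.

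**(b)** *If $F\in I_k$, then $F(\bar\phi+x+\eta)=F_{[k]}(\eta)+O\big((|x|+|\eta|)^{k+1}\big)$ for $x\in\mathcal G$ and $\eta\in\mathcal N$.*

Let $\vartheta$ range over a complement of the Lie algebra of $H$ in $\mathfrak g$. The map $(\vartheta,\eta')\mapsto e^\vartheta(\bar\phi+\eta')$ has the invertible differential $(\vartheta,\eta')\mapsto\vartheta\bar\phi+\eta'$ at the origin. Hence $\bar\phi+x+\eta=e^\vartheta(\bar\phi+\eta')$, with $\eta'=\eta+O\big((|x|+|\eta|)^2\big)$. By invariance, $F(\bar\phi+x+\eta)=F(\bar\phi+\eta')$, and the claim follows.

### A.2 Block structure and the neutral sector

Suppose the gradient of an invariant function vanishes at $\bar\phi$. It then vanishes along the whole orbit, so the Hessian annihilates $\mathcal G$. The Hessian is symmetric and commutes with $H$, so it preserves $\mathcal S$ and $\mathcal C$. This applies to $M^2$, and also to $D_w$ for $w\in\mathcal Z$, which is the Hessian of $w_\mu K^\mu$.

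Each $\Gamma^\mu$ is orthogonal to the orbit and fixed by $H$, and thus lies in $\mathcal S$. Conversely, for $s\in\mathcal S$, property (a) with $p=s\cdot\eta$ shows that $s$ is a combination of the $\Gamma^\mu$. The columns of $\Gamma$ therefore span $\mathcal S$, as is known from [10], and $\dim\mathcal S=r$.

Set $B=\Gamma\gamma^+$. From $\Gamma^{\mathrm T}\Gamma=\gamma^{\mathrm T}\gamma$ we get
$$
B^{\mathrm T}B=1_r,\qquad B^{\mathrm T}\Gamma=\gamma,\qquad \Gamma=B\gamma. \tag{A.1}
$$
The columns of $B$ are an orthonormal basis of $\mathcal S$, and the neutral fields are $h=B^{\mathrm T}\eta$.

Contracting (2.5) with $w\in\mathcal Z$ gives $D_w\Gamma=\Gamma J_w^{\mathrm T}$. Consequently
$$
B^{\mathrm T}D_wB=\gamma J_w^{\mathrm T}\gamma^+=S_w,\qquad S_w\gamma=\gamma J_w^{\mathrm T}. \tag{A.2}
$$
Inserting (A.1) and (A.2) in (3.1) proves (3.7).

### A.3 The charged sector

Since $\Gamma^{\mathrm T}$ vanishes on $\mathcal C$, the second term of (3.1) does not contribute there. Hence $M^2_{\rm charged}=C_u$.

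Next, contract (2.6) with $w_\mu w'_\nu$, where $w,w'\in\mathcal Z$. The derivatives of $\Delta^\mu$ drop out because $\Gamma w=\Gamma w'=0$. On restriction to $\mathcal C$, the last term drops out as well. What remains is $\{C_w,C_{w'}\}=2C_{w\circ w'}$.

For the trace, the block structure gives
$$
w_\mu L^\mu=\operatorname{tr}D_w=\operatorname{tr}S_w+\operatorname{tr}C_w.
$$
The matrix $\gamma$ is surjective with kernel $\mathcal Z$. The second relation in (A.2) thus identifies $S_w$ with the map induced by $J_w^{\mathrm T}$ on $\mathbb R^q/\mathcal Z$. It follows that $\operatorname{tr}S_w=\operatorname{tr}J_w-\operatorname{tr}(J_w^{\mathrm T}|_{\mathcal Z})$, and so $\operatorname{tr}C_w=t(w)$.

Finally, let $C$ be any symmetric operator on $\mathcal C$ that commutes with $H$. Apply property (a) to $p=\frac12c^{\mathrm T}Cc$ with $k=2$, and put $w_\mu=\partial_\mu F(\bar K)$. The gradient $\Gamma w$ of $F$ vanishes at $\bar\phi$, so $w\in\mathcal Z$. The Hessian of $F$ on $\mathcal C$ equals $C$ by construction, and equals $C_w$ by (3.1) applied to $F$. The map $w\mapsto C_w$ is therefore onto. This completes the proof of (3.8).

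## B Masses and couplings for $n$ doublets

The basic invariants are $K^\mu=\operatorname{tr}(\Lambda^\mu\underline K)$, where $\underline K_{pq}=\varphi_q^\dagger\varphi_p$ and the $\Lambda^\mu$ form a basis of hermitian $n\times n$ matrices. We identify $w$ with $W=w_\mu\Lambda^\mu$, and $u$ with $U$. Then
$$
P^{\mu\nu}=\operatorname{tr}\big(\underline K\{\Lambda^\mu,\Lambda^\nu\}\big),\qquad L^\mu=4\operatorname{tr}\Lambda^\mu,\qquad W\circ W'=\tfrac12\{W,W'\}. \tag{B.1}
$$

### B.1 Masses

The matrix $D_u$ is the real form of $U\otimes1_2$. Applying the matrix determinant lemma to (3.1) puts the polynomial (3.4) in the form
$$
\det(z-M^2)=\det(z-U)^4\,\det\big(1-\mathcal M\,\mathcal P(z)\big), \tag{B.2}
$$
$$
\mathcal P^{\mu\nu}(z)=\operatorname{tr}\Big[\underline K\,\Lambda^\mu(z-U)^{-1}\Lambda^\nu\Big]+(\mu\leftrightarrow\nu).
$$
This holds for any potential and any field value.

At a vacuum where $\underline K$ has rank $\ell$, the space $\mathcal Z$ consists of the hermitian matrices supported on $\ker\underline K$. The map $\{W,\cdot\}$ on hermitian $m\times m$ matrices has trace $2m\operatorname{tr}W$, so
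$$
t(W)=\big[4-2n+2(n-\ell)\big]\operatorname{tr}W=(4-2\ell)\operatorname{tr}W. \tag{B.3}
$$
For $\ell=2$ we get $t=0$. There are no charged states, although $\mathcal Z\ne0$ for $n>2$, which shows why the quotient by $\mathcal Z_0$ is needed. For $\ell=1$ there are $n-1$ complex charged fields. Their squared masses are the eigenvalues of $U$ on $\ker\underline K$, in agreement with the tree-level results of [8, 9].

### B.2 Scalar couplings

For $\ell=1$, write the vacuum value of $\underline K$ as $\frac12v^2\kappa\kappa^\dagger$, with $|\kappa|=1$. Let $c_i$ be orthonormal eigenvectors of $U$ orthogonal to $\kappa$. Let $z_a$, $a=1,\dots,2n-1$, satisfy $\kappa^\dagger z_a\in\mathbb R$ and $\operatorname{Re}z_a^\dagger z_b=\delta_{ab}$. The physical fields enter through $\varphi^0=(v\kappa+z_ah^a)/\sqrt2$ and $\varphi^+=c_iH_i^+$, so that exactly
$$
\delta\underline K=X_ah^a+\tfrac12Z_{ab}h^ah^b+\Omega_{ij}H_i^+H_j^-, \tag{B.4}
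$$
$$
X_a=\tfrac v2(z_a\kappa^\dagger+\kappa z_a^\dagger),\qquad Z_{ab}=\tfrac12(z_az_b^\dagger+z_bz_a^\dagger),\qquad \Omega_{ij}=c_ic_j^\dagger.
$$
These matrices do not change under a common phase rotation of $\kappa$ and the $z_a$.

Let $V^{(k)}$ denote the $k$-th derivative of $V(\underline K)$ at the vacuum, extended complex-multilinearly. The $z_a$ are mass eigenstates when
$$
\operatorname{tr}(UZ_{ab})+V^{(2)}(X_a,X_b)=m_a^2\delta_{ab}.
$$
Inserting (B.4) in the Taylor series of $V$ gives every vertex. In particular,
$$
\begin{aligned}
\lambda_{abc}&=\big[V^{(2)}(Z_{ab},X_c)+2\text{ perms}\big]+V^{(3)}(X_a,X_b,X_c),\\
\lambda_{aH_i^+H_j^-}&=V^{(2)}(X_a,\Omega_{ij}),\\
\lambda_{abcd}&=\big[V^{(2)}(Z_{ab},Z_{cd})+2\text{ perms}\big]+\big[V^{(3)}(Z_{ab},X_c,X_d)+5\text{ perms}\big]+V^{(4)}(X_a,X_b,X_c,X_d),\\
\lambda_{abH_i^+H_j^-}&=V^{(2)}(Z_{ab},\Omega_{ij})+V^{(3)}(X_a,X_b,\Omega_{ij}),\\
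\lambda_{H_i^+H_j^-H_k^+H_l^-}&=V^{(2)}(\Omega_{ij},\Omega_{kl})+V^{(2)}(\Omega_{il},\Omega_{kj}).
\end{aligned} \tag{B.5}
$$
The terms with $V^{(3)}$ and $V^{(4)}$ vanish for a renormalisable potential and do not appear in [3]. They are needed for effective potentials, even when $n=2$.

As a check, take the tree-level THDM, with quartic parameters $\eta_{00},\boldsymbol\eta,E$ in the mass basis of [3]. The bilinear components of $X_a$ and $\Omega$ are $\sqrt{2K_0}\,(k_a,\boldsymbol e_a)$ and $(1,-\boldsymbol k)$. Therefore
$$
\lambda_{aH^+H^-}=2\sqrt{2K_0}\,\big[\eta_{00}k_a+\eta_a-k_a\,\boldsymbol\eta\cdot\boldsymbol k-(E\boldsymbol k)_a\big]=\frac{8K_0(\eta_{00}k_a+\eta_a)-m_a^2k_a}{\sqrt{2K_0}}.
$$
The second equality follows by applying the neutral mass matrix to $\boldsymbol k$. This is the coupling found in [3].
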